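\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\I}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\Large\bf An absolute continuity criterion for colliding Dyson particles with application to the Airy$_\beta$ line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\beta<1$ the particles of Dyson Brownian motion collide. We give a necessary and sufficient entropy condition on $\beta$ for a single particle to be locally absolutely continuous with respect to Brownian motion. When the condition fails, the path of the particle determines all its collision times. The criterion is then applied to the Airy$_\beta$ line ensemble. Each of its lines is locally Brownian for $\beta\ge 2/5$, in spite of the collisions, and none of them is for $\beta\le 1/(8\pi)$.
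\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\beta>0$ is a parameter and $B_1,B_2,\dots$ are independent standard Brownian motions. We write $\W$ for the Wiener measure on paths started from $0$, on a time interval fixed by the context. For a path $\omega$ we put $\Theta_s\omega=\omega(s+\cdot)-\omega(s)$. A continuous process is called \emph{locally Brownian} if, on every interval $[s,t]$ with $0<s<t$, the law of its increments is absolutely continuous with respect to $\W$. Dyson Brownian motion is the process in $\Delta_n=\{x_1\ge\dots\ge x_n\}$ which solves
\begin{equation}\label{dbm}
dx_i=dB_i+\frac\beta2\sum_{j\ne i}\frac{dt}{x_i-x_j},\qquad 1\le i\le n .
\end{equation}
Its scaling limit at the upper edge is the Airy$_\beta$ line ensemble $\cA^\beta_1\ge\cA^\beta_2\ge\cdots$, whose top line has Tracy--Widom$_\beta$ marginals. It was constructed for $\beta\ge1$ by Landon \cite{La}, and for every $\beta>0$ by Gorin, Xu and Zhang \cite{GXZ} and by Huang and Zhang \cite{HZ}.

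A basic question about this ensemble is whether its lines, once normalised, are locally Brownian. For $\beta=2$, Corwin and Hammond \cite{CH} deduced a positive answer from the Brownian Gibbs property. Their result has since been made quantitative \cite{CHH,Da} and extended to the KPZ fixed point \cite{SV,TS}. For $\beta\ge1$ the particles do not collide, and the question reduces to Girsanov's theorem once the drift due to distant particles is controlled. For $\beta<1$ they do collide, the drift in \eqref{dbm} is no longer square integrable, and this argument breaks down. The equation itself still makes sense, by the following result of C\'epa and L\'epingle \cite{CL1,CL2}.

\begin{pro}\label{cl}
For every $\beta>0$ and every starting point in $\Delta_n$, equation \eqref{dbm} has a pathwise unique strong solution in $\Delta_n$, and the interaction terms are locally integrable in time. Almost surely, no three coordinates coincide at a positive time.
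\end{pro}

The drift is the gradient of a concave function, so the distance between two solutions driven by the same noise is non-increasing. In particular, the law of the solution depends continuously on the starting point.

In the colliding regime, the literature describes the set of collision times \cite{HA}, the occurrence of collisions for the infinite system in the bulk \cite{AS}, and the H\"older regularity and collisions of the Airy$_\beta$ lines \cite{HZ}. To our knowledge, whether one line is locally Brownian has remained undecided for every $\beta<1$, even when $n=2$. Two colliding lines are certainly not \emph{jointly} locally Brownian, since they touch without crossing. The issue is whether this can be seen on one of them alone.

We show that the answer depends on $\beta$, and that it does not change at $\beta=1$. There is a closed subset $\cB$ of $(0,\infty)$, described by an entropy inequality for two particles, with
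\[
[2/5,\infty)\ \subset\ \cB\ \subset\ (1/(8\pi),\infty).
\]
For $\beta\in\cB$, every Dyson particle and every Airy$_\beta$ line is locally Brownian. For $\beta\notin\cB$ none of them is, and each one determines its own collision times. In particular, the theorem of Corwin and Hammond extends to a range of colliding ensembles, but not to all $\beta$.

The paper has two parts. Section \ref{setup} treats two particles, and then any ensemble which looks locally like a finite Dyson system. Section \ref{appl} shows that the Airy$_\beta$ line ensemble is of this kind.

Several of the tools are borrowed. The density is built from Galerkin approximations of the Zakai equation of filtering theory \cite{Pa}, and is bounded by a two-replica computation of the kind used for directed polymers \cite{Bo}. The detection of collisions uses the test from Stein's lemma in hypothesis testing; the recovery of a local time hidden by a Brownian motion goes back to \'Emery and Perkins \cite{EP}. To pass to many lines, we use a different reference model on each member of a family of events, as Jeanblanc, Li and Song \cite{JLS} do for semimartingale decompositions. In Section \ref{appl} we use the loop equation \cite{Jo} and the forward--backward decomposition \cite{LZ}.

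\section{The setup and the main results}\label{setup}

We consider continuous processes $x_1\ge x_2\ge\cdots$ on $[0,\infty)$, finite or infinite in number, which we call lines. The closed set of times at which $x_k$ meets another line is denoted by $C_k$.

\begin{defi}
A \emph{block} is a finite set $I$ of consecutive indices, and $x_I=(x_i)_{i\in I}$. We denote by $E(I,s,t)$ the event that no line with index in $I$ meets a line with index outside $I$ during $[s,t]$.
\end{defi}

\begin{hyp}\label{loc}
(i) Almost surely, for all $k$ and $t$, only finitely many lines take the value $x_k(t)$ at time $t$.

(ii) For every block $I$ and all $0\le s<t$, the law of $(x|_{[0,s]},x_I|_{[s,t]})$ restricted to $E(I,s,t)$ is absolutely continuous with respect to the law of $(x|_{[0,s]},z)$. Here, given $x|_{[0,s]}$, the process $z$ solves \eqref{dbm} on $[s,t]$ with $n=|I|$ and $z(s)=x_I(s)$.
\end{hyp}

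Everything will be expressed through the case $n=2$ of \eqref{dbm}. Put $a=\beta/2$, $X=x_1-x_2$ and $Y=x_1-x_1(0)$, so that
\begin{equation}\label{two}
dY=dB_1+\frac aX\,dt,\qquad dX=dB_1-dB_2+\frac{2a}X\,dt .
\end{equation}
We write $\P_x$ when $X_0=x\ge0$, and $\P_\nu$ when $X_0$ has distribution $\nu$. Then
\begin{equation}\label{SR}
X=\sqrt2\,R,\qquad Y=(S+R-R_0)/\sqrt2,
\end{equation}
where $R$ is a Bessel process of dimension $1+\beta$ and $S$ is an independent Brownian motion. By symmetry, $(x_2(0)-x_2,X)$ has the same law as $(Y,X)$.

We recall some classical facts \cite{IM}. The process $X$ is reversible with respect to $x^\beta dx$, and $X_t$ has a positive density for $t>0$. If $\beta<1$, then $X$ hits $0$ almost surely, and it does so before any given time with positive probability. In that case it has local times $\ell^x_t$ with respect to $x^\beta dx$ which are jointly continuous on $[0,\infty)^2$, and the support of $d\ell^0$ is the zero set of $X$.

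\begin{defi}
Let $\cB$ be the set of $\beta>0$ such that, for all $x>0$ and $T>0$, the law of $Y|_{[0,T]}$ under $\P_x$ is absolutely continuous with respect to $\W$. For $r>1$, let $\cH_\beta(r)\in[0,\infty]$ be the relative entropy, with respect to $\W$, of the law of $(Y_u-Y_1)_{1\le u\le r}$ under $\P_0$.
\end{defi}

We state the two main results now, and prove them in the rest of the section. The first one describes $\cB$.

\begin{theorem}\label{main1}
For $0<\beta<1$, the following are equivalent:
\begin{itemize}
\item[(i)] $\beta\in\cB$;
\item[(ii)] $\cH_\beta(r)<\infty$ for some $r>1$;
\item[(iii)] $\cH_\beta(r)\le\beta\log r$ for all $r>1$.
\end{itemize}
The set $\cB$ is closed in $(0,\infty)$, contains $[2/5,\infty)$, and does not meet $(0,1/(8\pi)]$.
\end{theorem}

The second one shows that $\cB$ governs every line of every ensemble under consideration.

\begin{theorem}\label{main2}
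Under Assumption \ref{loc}, fix $k$ and $0<s<t$, and let $\xi=\Theta_sx_k|_{[0,t-s]}$.
\begin{itemize}
\item[(a)] The law of $\xi$ restricted to $\{C_k\cap(s,t)=\emptyset\}$ is absolutely continuous with respect to $\W$.
\item[(b)] If $\beta\in\cB$, the law of $\xi$ is absolutely continuous with respect to $\W$.
\item[(c)] If $\beta\notin\cB$, there is a $\W$-null Borel set $\cN$, depending only on $\beta$ and $t-s$, such that
\[
\{C_k\cap(s,t)\neq\emptyset\}=\{\xi\in\cN\}\quad\text{a.s.}
\]
Consequently $C_k\cap(0,\infty)$ is almost surely a measurable function of $x_k$.
\end{itemize}
\end{theorem}

\begin{rem}
Theorem \ref{main1} shows that $\cB$ has a smallest element, which lies in $(1/(8\pi),2/5]$. We do not compute it, and we do not prove that $\cB$ is a half-line. Between the two explicit bounds, the alternative is decided by the criterion (iii), which we have not evaluated.
\end{rem}

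\subsection{Absolute continuity for two particles}

We first observe that it is enough to treat a random initial gap.

\begin{lem}\label{mix}
Suppose that for every $T$ there is a probability $\nu$ on $(0,\infty)$, with a positive density, such that the law of $Y|_{[0,T]}$ under $\P_\nu$ is absolutely continuous with respect to $\W$. Then $\beta\in\cB$.
\end{lem}

\begin{proof}
Fix $x>0$, $0<s<T$, and a $\W$-null set $A$ of paths on $[0,T]$. Let $D_s=\{X>0\text{ on }[0,s]\}$. By Girsanov's theorem, the law of $(x_1,x_2)|_{[0,s]}$ restricted to $D_s$ is absolutely continuous with respect to that of a planar Brownian motion. Hence the law of $(Y|_{[0,s]},X_s)$ restricted to $D_s$ has a density $g$ with respect to $\W\otimes\nu$. Let $A_\omega$ be the set of paths whose concatenation after $\omega$ belongs to $A$. The Markov property gives
\[
\P_x(Y\in A,\ D_s)=\iint g(\omega,y)\,\P_y(Y\in A_\omega)\,\nu(dy)\,\W(d\omega).
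\]
For $\W$-almost every $\omega$ the set $A_\omega$ is $\W$-null, so that $\P_y(Y\in A_\omega)=0$ for $\nu$-almost every $y$. The integral therefore vanishes. Finally $\P_x(D_s)\to1$ as $s\downarrow0$.
\end{proof}

It is convenient to confine the gap. Put
\[
\psi(x)=x^ae^{-x^2/2},\qquad b=\frac{\psi'}\psi=\frac ax-x,\qquad L=\partial^2+2b\,\partial ,
\]
and let $\varpi$ be the probability on $(0,\infty)$ with density proportional to $\psi^2$. We write $\ip fg=\int fg\,d\varpi$, without complex conjugation, and $\|\cdot\|$ for the norm of $L^2(\varpi)$. The same notation is used for $\varpi\otimes\varpi$.

\subsubsection{A Hardy inequality}

The second moment of the density of $Y$ will be governed by the following operator on functions of $(x,y)\in(0,\infty)^2$:
\[
\cL=L_x+L_y+(\partial_x+b(x))(\partial_y+b(y)).
\]

\begin{lem}\label{hardy}
Let $\beta\ge2/5$. For every real polynomial $F$ in $(x^2,y^2)$,
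\[
\ip F{\cL F}\le(4a+2)\|F\|^2 .
\]
\end{lem}

\begin{proof}
Let $\Psi=\psi(x)\psi(y)$ and $\Sigma=\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$. Put $D=\partial_x^2+\partial_x\partial_y+\partial_y^2$ and
\[
U=\frac{\psi''}\psi=\frac{a(a-1)}{x^2}+x^2-2a-1,\qquad \cL_0=\Psi^{-2}\operatorname{div}(\Psi^2\Sigma\nabla\,\cdot\,).
\]
Direct expansion gives the two expressions
\begin{equation}\label{twoforms}
\cL=\cL_0+b(x)b(y)=\Psi^{-1}\big(D-U(x)-U(y)\big)\Psi .
\end{equation}

\emph{Step 1: a supersolution.} Introduce coordinates $\rho>0$, $|\theta|<\pi/3$ by
\[
x=\rho\sin(\pi/3+\theta),\qquad y=\rho\sin(\pi/3-\theta).
\]
In the variables $(\rho\cos\theta,\rho\sin\theta)$, the operator $D$ is the Laplacian. Put
\[
c=\cos\theta\in(\tfrac12,1],\quad \sigma=\frac{xy}{\rho^2}=c^2-\frac14,\quad \Lambda=\frac{\rho^2}{x^2}+\frac{\rho^2}{y^2}=\frac{c^2+1/2}{\sigma^2}.
\]
With primes denoting derivatives in $\theta$,
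\[
(\log\sigma)'=-\frac{\sin2\theta}\sigma,\qquad(\log\sigma)''=-\Lambda,\qquad\big((\log\sigma)'\big)^2=\Lambda-4+\frac1\sigma .
\]
Let $G=(c^2-5c)/6$ and $\Phi=(\sigma e^G)^a$. Since $\Phi$ depends on $\theta$ only, $D\Phi=\Phi''/\rho^2$, and the identities above yield
\[
\frac{\Phi''}\Phi-a(a-1)\Lambda=a^2Q,\qquad Q=\frac{G''}a+G'^2-4+\frac{1-2G'\sin2\theta}\sigma .
\]
We have $G'=(5-2c)\sin\theta/6$, so that
\[
G''=\frac{2+5c-4c^2}6>0,\qquad G'^2\le\frac49(1-c^2),
\]
\[
\frac{1-2G'\sin2\theta}\sigma=-\frac43c^2+\frac{10}3c+1-\frac5{2c+1}.
\]
By convexity, $5/(2c+1)\ge(25-10c)/9$. Since $1/a\le5$, we obtain
\[
18\,Q\le-92c^2+155c-66<0,
\]
because $155^2=24025<24288=4\cdot92\cdot66$. By \eqref{twoforms}, the function
\[
u=\Phi/\Psi=\rho^{-2a}e^{aG}e^{(x^2+y^2)/2}
\]
therefore satisfies
\begin{equation}\label{super}
\frac{\cL u}u=\frac{a^2Q}{\rho^2}-x^2-y^2+4a+2\le4a+2 .
\end{equation}

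\emph{Step 2: ground state substitution.} The function $u$ is smooth and positive on the closed quadrant minus the origin, and $Z=\nabla\log u$ is $O(\rho+1/\rho)$. We have
\[
\operatorname{div}(\Psi^2F^2\Sigma Z)=\Psi^2\Big(2F\,\nabla F\cdot\Sigma Z-F^2Z\cdot\Sigma Z+F^2\,\frac{\cL_0u}u\Big),
\]
and each term on the right is integrable because $a>0$. The integral of the left side is zero. Indeed, $\Psi^2$ vanishes on the axes and has Gaussian decay, and the flux through the arc $\{\rho=\rho_0\}$ is $O(\rho_0^{4a})$ as $\rho_0\to0$. Since $2F\nabla F\cdot\Sigma Z-F^2Z\cdot\Sigma Z\le\nabla F\cdot\Sigma\nabla F$, it follows that
\[
\ip F{\cL_0F}=-\int\nabla F\cdot\Sigma\nabla F\,d\varpi^{\otimes2}\le\int\frac{\cL_0u}u\,F^2\,d\varpi^{\otimes2}.
\]
Add $\int b(x)b(y)F^2d\varpi^{\otimes2}$ to both sides and use \eqref{super}.
\end{proof}

\subsubsection{Construction of the density}

Let $\cP$ be the space of even polynomials, and $\cP_n$ the subspace of those of degree at most $2n$. The Laguerre polynomials in $x^2$ give an orthonormal basis $(e_j)_{j\ge0}$ of $L^2(\varpi)$ with $e_0=1$ and $Le_j=-4je_j$. Let $\Pi_n$ be the orthogonal projection on $\cP_n$. Let $\mathcal V$ be the space of $g\in L^2(\varpi)$ for which
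\[
\|g\|_{\mathcal V}^2=\sum_j(1+4j)|\ip g{e_j}|^2<\infty .
\]
On $\cP$ we have $\|g\|_{\mathcal V}^2=\|g\|^2+\|g'\|^2$. Finally, put $\Gamma(f,g)=\ip{f'+bf}g$.

\begin{lem}\label{gamma}
Let $f\in\cP$. If $g$ is bounded, then $|\Gamma(f,g)|\le C\|f\|_{\mathcal V}\|g\|_\infty$, where $C$ depends only on $\beta$. If $g\in\mathcal V$, then $\Gamma(f,g)$ is well defined and
\[
|\Gamma(f,g)|\le\tfrac12\big(\|f\|_{\mathcal V}\|g\|+\|f\|\,\|g\|_{\mathcal V}\big).
\]
\end{lem}

\begin{proof}
Since $\psi(0)=0$, we have $\int b\phi\,d\varpi=-\frac12\int\phi'd\varpi$ when $\phi$ is a polynomial or the modulus of a polynomial. As $|b|\le b+2x$, this gives for $f,g\in\cP$
\begin{equation}\label{bfg}
\int|bfg|\,d\varpi\le\tfrac12\big(\|f'\|\|g\|+\|f\|\|g'\|\big)+2\|xf\|\|g\| .
\end{equation}
Applied to the pair $(1,f)$, this proves the first claim. The same integration by parts gives $\Gamma(f,g)=\frac12(\ip{f'}g-\ip f{g'})$, which proves the second claim for $g\in\cP$. For $g\in\mathcal V$, inequality \eqref{bfg} shows that $\Pi_ng\to g$ in $L^1(|bf|\,d\varpi)$, and we pass to the limit.
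\end{proof}

\begin{pro}\label{ac}
Every $\beta\ge2/5$ belongs to $\cB$.
\end{pro}

\begin{proof}
Fix $T$. In this proof $(Y,X)$ denotes the solution of
\[
dY=dB_1+b(X)\,dt,\qquad dX=dB_1-dB_2+2b(X)\,dt,
\]
with $Y_0=0$ and $X_0$ of law $\varpi$. The process $X$ is a stationary radial Ornstein--Uhlenbeck process. The drifts differ from those of \eqref{two} by continuous processes, so by Girsanov's theorem the law of $(Y,X)$ on $[0,T]$ is equivalent to $\P_\varpi$. By Lemma \ref{mix}, it suffices to show that $Y|_{[0,T]}$ has a density with respect to $\W$.

\emph{Step 1: approximate densities.} Under $\W$, let $q_t\in\cP_n$ solve the finite dimensional linear equation
\[
d\ip{q_t}f=\ip{q_t}{Lf}\,dt+\Gamma(f,q_t)\,d\omega_t\quad(f\in\cP_n),\qquad q_0=1,
\]
and put $D_n=\ip{q_T}1$. Let $K_t(x,y)=\E_\W[q_t(x)q_t(y)]$, an element of $\cP_n\otimes\cP_n$. It\^o's formula gives $\frac d{dt}\ip{K_t}F=\ip{K_t}{\cL F}$ for $F=f\otimes g$, hence for all $F\in\cP_n\otimes\cP_n$. Taking $F=K_t$ and using Lemma \ref{hardy}, we get
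\begin{equation}\label{L2}
\E_\W[D_n^2]=\ip{K_T}1\le\|K_T\|\le e^{(4a+2)T}.
\end{equation}

\emph{Step 2: Fourier transforms.} Let $h$ be a real step function, and put
\[
M_t(\omega)=\exp\Big(i\int_0^th\,d\omega+\frac12\int_0^th^2ds\Big),\qquad p_t(x)=\E[M_t(Y)\mid X_t=x].
\]
The functions $p_t$ are bounded, uniformly in $t\le T$. Since $dM_t(Y)=ih_tM_t(Y)\,dY_t$ and $d\langle X,Y\rangle_t=dt$, It\^o's formula for $M_t(Y)f(X_t)$ gives, for almost every $t$,
\begin{equation}\label{weak}
\frac d{dt}\ip{p_t}f=\ip{p_t}{Lf}+ih_t\Gamma(f,p_t)\quad(f\in\cP),\qquad p_0=1 .
\end{equation}
In the same way, $p^n_t=\E_\W[M_tq_t]$ is a complex element of $\cP_n$ which satisfies \eqref{weak} for $f\in\cP_n$.

We claim that $\int_0^T\|p_t\|_{\mathcal V}^2dt<\infty$. Put $\gamma_j(t)=\Gamma(e_j,p_t)$ and $\mu_j(t)=\ip{p_t}{e_j}$. By the first part of Lemma \ref{gamma}, $\sum_j|\gamma_j(t)|^2/(1+4j)$ is bounded on $[0,T]$. For $j\ge1$ we have $\mu_j'=-4j\mu_j+ih\gamma_j$ and $\mu_j(0)=0$. Young's convolution inequality gives
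\[
\|\mu_j\|_{L^2(0,T)}\le(4j)^{-1}\|h\|_\infty\|\gamma_j\|_{L^2(0,T)},
\]
and the claim follows by summation.

Now put $\eta_t=p^n_t-\Pi_np_t$ and $\zeta_t=p_t-\Pi_np_t$. For $f\in\cP_n$,
\[
\frac d{dt}\ip{\eta_t}f=\ip{\eta_t}{Lf}+ih_t\Gamma(f,\eta_t-\zeta_t).
\]
Taking $f=\overline{\eta_t}$ and using the second part of Lemma \ref{gamma}, we find
\begin{align*}
\frac12\frac d{dt}\|\eta_t\|^2&\le\|\eta_t\|^2-\|\eta_t\|_{\mathcal V}^2+|h_t|\,\|\eta_t\|_{\mathcal V}\big(\|\eta_t\|+\|\zeta_t\|_{\mathcal V}\big)\\
&\le C_h\big(\|\eta_t\|^2+\|\zeta_t\|_{\mathcal V}^2\big).
\end{align*}
We have $\eta_0=0$, and $\int_0^T\|\zeta_t\|_{\mathcal V}^2dt\to0$ as $n\to\infty$ by the claim. Gronwall's lemma gives $\|\eta_T\|\to0$, whence
\[
\E_\W[D_nM_T]=\ip{p^n_T}1\longrightarrow\ip{p_T}1=\E[M_T(Y)] .
\]

\emph{Step 3.} By \eqref{L2}, a subsequence of $(D_n)$ converges weakly in $L^2(\W)$ to some $D_\infty$. By Step 2, the finite signed measure $D_\infty\cdot\W$ and the law of $Y$ have the same finite dimensional Fourier transforms. They are therefore equal.
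\end{proof}

\subsection{Detection of the collisions}

Before going into details, we explain where the bound $\beta\log r$ comes from. The drift accumulated by $Y$ while $X\le\varepsilon$ is of order $\varepsilon^\beta$. Seen backwards from such a time, $Y$ looks like a particle leaving a collision, on all time scales between $\varepsilon^2$ and $1$. If this behaviour costs an entropy larger than $\gamma$ per unit of logarithmic time, a Brownian path displays it on a set of times of measure at most of order $\varepsilon^{2\gamma}$. The stochastic integral over that set is then at most of order $\varepsilon^\gamma$. For $\gamma>\beta$, this is too small to account for the drift.

\begin{pro}\label{sing}
Let $\beta<1$, and suppose that $\cH_\beta(r)>\beta\log r$ for some $r>1$. Then for every $T>0$ there is a $\W$-null Borel set $\cN_T$ of paths on $[0,T]$ such that, for every $x\ge0$,
\begin{equation}\label{detect}
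\P_x\big(X\text{ has a zero in }(0,T),\ Y|_{[0,T]}\notin\cN_T\big)=0 .
\end{equation}
\end{pro}

\begin{proof}
\emph{Step 1: a test at one time.} For a path $\omega$ and $j\in\mathbb Z$, put
\[
\omega^{(j)}(u)=r^{-j/2}\big(\omega(r^ju)-\omega(r^j)\big),\qquad1\le u\le r .
\]
By the Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE}, there are $\gamma>\beta$ and a bounded continuous $f$ such that
\[
\E_\W\big[e^{f(\omega^{(0)})}\big]=1,\qquad\E_0\big[f(Y^{(0)})\big]>\gamma\log r .
\]
By bounded pointwise approximation and renormalisation, we may take $f$ Lipschitz for the uniform norm. Put
\[
\Sigma_n(\omega)=\sum_{j=0}^{n-1}f(\omega^{(j)})-\gamma n\log r ,
\]
a continuous function of $\omega|_{[0,r^n]}$. Under $\W$ the $\omega^{(j)}$ are independent and identically distributed, so Markov's inequality gives
\begin{equation}\label{null}
\W(\Sigma_n>0)\le r^{-\gamma n}.
\end{equation}
Under $\P_0$ the sequence $(Y^{(j)})_{j\in\mathbb Z}$ is stationary, by scaling. Its tail $\sigma$-algebra at $-\infty$ is trivial by Blumenthal's law, so it is ergodic. Hence $\Sigma_n(Y)/n$ has a positive limit $\P_0$-almost surely. If the systems with initial gaps $x$ and $0$ are driven by the same noise, their gaps differ by at most $x$. The corresponding paths $Y^{(j)}$ then differ by at most $xr^{-j/2}$. Therefore
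\begin{equation}\label{alt}
\P_x(\Sigma_n(Y)<1)\longrightarrow0\qquad\text{for every }x\ge0 .
\end{equation}

\emph{Step 2: a set of full Wiener measure.} Fix $\delta\in(0,T)$ and put $\varepsilon=\varepsilon_n=\delta^{1/2}r^{-n/2}$. For $t\in[\delta,T]$, define
\[
\omega^{t,n}(u)=\frac{\omega(t-\varepsilon^2u)-\omega(t)}\varepsilon\quad(0\le u\le r^n),\qquad J^n_t(\omega)=1\wedge\Sigma_n(\omega^{t,n})^+ .
\]
The process $J^n$ is continuous and adapted, with values in $[0,1]$. Let $\nu(dx)=c_\nu e^{-x}x^\beta dx$ be a probability. The Riemann sums for $\int_\delta^TJ^nd\omega$ converge in probability both under $\W$ and under the law of $Y$ for $\P_\nu$. Passing to a subsequence, we obtain a Borel functional $I_n$ which is a version of the It\^o integral in both cases.

Under $\W$, the path $\omega^{t,n}$ is a Brownian motion. By \eqref{null},
\[
\E_\W[I_n^2]=\E_\W\int_\delta^T(J^n_t)^2dt\le Tr^{-\gamma n}=T\delta^{-\gamma}\varepsilon^{2\gamma}.
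\]
Since $\sum_n\varepsilon_n^{2\gamma-2\beta}<\infty$, the following set has full Wiener measure:
\[
G_\delta=\Big\{\omega:\ \varepsilon^{-\beta}I_n\to0\ \text{ and }\ \varepsilon^{-2\beta}\int_\delta^T(J^n_t)^2dt\to0\Big\}.
\]

\emph{Step 3: the test captures the drift.} By \eqref{SR} and the reversibility of $X$, the processes $(X_{t-u},Y_{t-u}-Y_t)_{u\le t}$ and $(X_u,Y_u)_{u\le t}$ have the same distribution under the measure $\int\P_x\,x^\beta dx$. We have $\nu(dx)\le c_\nu x^\beta dx$. Using scaling, we get
\begin{equation}\label{miss}
\E_\nu\int_\delta^T\big(1-J^n_t(Y)\big)\frac a{X_t}\I_{\{X_t\le\varepsilon\}}dt\le c_\nu T\varepsilon^\beta\int_0^1ay^{\beta-1}\P_y(\Sigma_n(Y)<1)\,dy .
\end{equation}
The right side is $o(\varepsilon^\beta)$, by \eqref{alt} and dominated convergence. On the other hand, by continuity of the local times, almost surely
\begin{equation}\label{lt}
\varepsilon^{-\beta}\int_\delta^T\frac a{X_t}\I_{\{X_t\le\varepsilon\}}dt=\varepsilon^{-\beta}\int_0^\varepsilon ax^{\beta-1}(\ell^x_T-\ell^x_\delta)\,dx\longrightarrow\frac{\ell^0_T-\ell^0_\delta}2 .
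\end{equation}

\emph{Step 4.} Under $\P_\nu$,
\[
\varepsilon^{-\beta}I_n(Y)=\varepsilon^{-\beta}\int_\delta^TJ^n_t(Y)\,dB_1(t)+\varepsilon^{-\beta}\int_\delta^TJ^n_t(Y)\frac a{X_t}\,dt .
\]
On the event $\{Y\in G_\delta\}$ the left side tends to $0$. The first term on the right tends to $0$ in probability on this event, because its bracket does. So the last term also tends to $0$ in probability on this event. Its integrand is non-negative, so by \eqref{miss} and \eqref{lt} it is at least $(\ell^0_T-\ell^0_\delta)/2$ up to an error tending to $0$ in probability. Hence, almost surely on $\{Y\in G_\delta\}$, we have $\ell^0_T=\ell^0_\delta$, and $X$ has no zero in $(\delta,T)$.

Let $\cN'_T$ be the union of the complements of the $G_\delta$ over rational $\delta\in(0,T)$. We have proved \eqref{detect}, with $\cN'_T$ in place of $\cN_T$, for Lebesgue-almost every $x$. Finally, put
\[
\cN_T=\{\omega:\ \Theta_s\omega\in\cN'_{T-s}\text{ for some rational }s\in(0,T)\}.
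\]
Since $X_s$ has a density, the Markov property gives \eqref{detect} for every $x\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Clearly (iii) implies (ii). Assume (ii), and let $\nu$ be the law of $X_1$ under $\P_0$. Then the law of $Y|_{[0,r-1]}$ under $\P_\nu$ is absolutely continuous with respect to $\W$. By scaling, the hypothesis of Lemma \ref{mix} holds for every $T$, which gives (i). If (iii) fails, Proposition \ref{sing} gives $\P_x(Y\in\cN_T)>0$ for $x>0$, so (i) fails.

Proposition \ref{ac} shows that $[2/5,\infty)\subset\cB$. The law of $Y$ under $\P_0$ is weakly continuous in $\beta$, so $\cH_\beta(r)$ is lower semicontinuous in $\beta$. By (iii), $\cB\cap(0,1)$ is closed in $(0,1)$. Hence $\cB$ is closed in $(0,\infty)$.

Finally, \eqref{SR} gives $\E_0[Y_u]=m\sqrt u$, where $m$ is a ratio of Euler Gamma functions:
\[
m=\frac{\Gamma(1+\beta/2)}{\Gamma((1+\beta)/2)}>\frac1{\sqrt\pi}.
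\]
The inequality holds because the Gamma function is strictly log-convex. For $f(\omega)=\frac m2\int_1^ru^{-1/2}d\omega(u)$, the entropy inequality yields
\[
\cH_\beta(r)\ge\E_0[f(Y)]-\log\E_\W[e^f]=\Big(\frac{m^2}4-\frac{m^2}8\Big)\log r>\frac{\log r}{8\pi}.
\]
Thus (iii) fails when $\beta\le1/(8\pi)$.
\end{proof}

\subsection{From two particles to a line ensemble}

We now place ourselves under Assumption \ref{loc}.

\begin{lem}\label{simple}
Almost surely, no three lines meet at a positive time. At a fixed positive time, almost surely no two lines meet.
\end{lem}

\begin{proof}
By Assumption \ref{loc}(i), the indices of the lines passing through a given point at a time $u>0$ form a block $I$. By continuity, $E(I,s,t)$ holds for some rationals $0<s<u<t$. There are countably many triples $(I,s,t)$. The first claim then follows from Assumption \ref{loc}(ii) and Proposition \ref{cl}. The second follows in the same way, since the gap of two Dyson particles has a density at every time after the starting time.
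\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $s=t_0<\dots<t_n=t$ be the regular subdivision with $n$ steps. Let $I_1,\dots,I_n$ be blocks chosen among $\{k\}$, $\{k-1,k\}$ and $\{k,k+1\}$. Put $E_j=E(I_j,t_{j-1},t_j)$, and let $\xi_j$ be the path of the increments of $x_k$ on $[t_{j-1},t_j]$. Suppose either that all the $I_j$ equal $\{k\}$, or that $\beta\in\cB$. We show by induction on $j$ that the law of $(\xi_1,\dots,\xi_j)$ restricted to $E_1\cap\dots\cap E_j$ is absolutely continuous with respect to $\W^{\otimes j}$.

Let $A$ be $\W^{\otimes j}$-null. By Fubini's theorem and the induction hypothesis, the section of $A$ at $(\xi_1,\dots,\xi_{j-1})$ is $\W$-null, almost surely on $E_1\cap\dots\cap E_{j-1}$. Let $z$ be the reference process of Assumption \ref{loc}(ii) for the block $I_j$ on $[t_{j-1},t_j]$. Given $x|_{[0,t_{j-1}]}$, the increments of $z_k$ have a law absolutely continuous with respect to $\W$. Indeed, $z_k$ is a Brownian motion if $|I_j|=1$. If $|I_j|=2$, the initial gap is positive by Lemma \ref{simple}, and we use $\beta\in\cB$. Hence the event
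\[
E_1\cap\dots\cap E_{j-1}\cap\{(\xi_1,\dots,\xi_{j-1},\Theta_{t_{j-1}}z_k)\in A\}
\]
is negligible. Assumption \ref{loc}(ii) completes the induction.

By Lemma \ref{simple}, almost surely every time in $[s,t]$ has a neighbourhood on which one of the three blocks meets no other line. By compactness, the countably many events $E_1\cap\dots\cap E_n$ cover the probability space up to a null set. This proves (b). The event $\{C_k\cap(s,t)=\emptyset\}$ is almost surely equal to $E(\{k\},s,t)$, which proves (a).

Now let $\beta\notin\cB$. By Theorem \ref{main1}, Proposition \ref{sing} applies. Let $\cN$ be the set of paths $\omega$ on $[0,t-s]$ such that $\Theta_u\omega|_{[0,v-u]}$ or its negative belongs to $\cN_{v-u}$, for some rationals $0\le u<v\le t-s$. This set is $\W$-null.

Suppose that $x_k$ has a collision in $(s,t)$. By Lemma \ref{simple}, there are almost surely such rationals $u<v$ and a block $I\ni k$ of size two for which $E(I,s+u,s+v)$ holds and the two lines of $I$ meet in $(s+u,s+v)$. By Assumption \ref{loc}(ii) and \eqref{detect}, we then have $\xi\in\cN$ almost surely. Conversely, (a) shows that almost surely $\xi\notin\cN$ when there is no collision. The last assertion of (c) holds because a closed set is determined by the rational open intervals which it meets.
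\end{proof}

\section{Application to the Airy$_\beta$ line ensemble}\label{appl}

We now verify Assumption \ref{loc} for Dyson Brownian motion and for its edge limit.

\subsection{The edge scaling limit}

Let $(\lambda_i)_{i\le N}$ be the stationary solution of
\[
d\lambda_i=\sqrt{2/\beta}\,dB_i+\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}-\frac12\lambda_i\,dt .
\]
Its fixed time law is the Gaussian $\beta$-ensemble, and it is reversible, being a gradient diffusion with a convex potential \cite{ASZ}. We use the following result of \cite{GXZ,HZ} (see Definition 1.1 and Theorem 1.2 in \cite{HZ}). For every $\beta>0$, the processes $N^{1/6}\lambda_i(tN^{-1/3})-2N^{2/3}$ converge in law to the stationary, real valued, continuous processes $\cA^\beta_i(t)$. The convergence is uniform on compact time intervals and joint in finitely many $i$. Moreover $\cA^\beta_i(0)\to-\infty$ as $i\to\infty$, since these variables form the Airy$_\beta$ point process \cite{RRV}.

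We normalise by putting
\[
x^N_i(t)=\sqrt{\beta/2}\,\big(N^{1/6}\lambda_i(tN^{-1/3})-2N^{2/3}\big),\qquad x^\infty=\sqrt{\beta/2}\,\cA^\beta .
\]
Let $V$ be a quadratic polynomial with $V'(y)=\sqrt{2\beta}\,N^{1/3}+N^{-1/3}y$. Then $x^N$ solves
\begin{equation}\label{edge}
dx_i=dB_i+\frac\beta2\sum_{j\ne i}\frac{dt}{x_i-x_j}-\frac12V'(x_i)\,dt .
\end{equation}
Its stationary law $\mu_N$ has a density on $\Delta_N$ proportional to $\prod_{i<j}(x_i-x_j)^\beta\prod_ie^{-V(x_i)}$.

\subsection{The drift computation}

Fix a block $I$ and numbers $w\ge1$, $\eta>0$. Let $O=O(I,w,\eta)$ be the set of ordered configurations such that
\[
x_1<w-2,\qquad x_i>-w\ \ (i\in I),\qquad|x_i-x_j|>\eta\ \ (i\in I,\ j\notin I).
\]
This set is open and depends on finitely many coordinates. For $i\in I$, the part of the drift in \eqref{edge} which does not come from the block is
\[
F_i=\frac\beta2\sum_{j\notin I}\frac1{x_i-x_j}-\frac12V'(x_i).
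\]

\begin{lem}\label{drift}
For $i\in I$, we have $\sup_N\int_OF_i^2\,d\mu_N<\infty$.
\end{lem}

\begin{proof}
The constants $C$ below do not depend on $N$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,w-2]$ and to $0$ on $[w-1,\infty)$. Write $\chi$ also for $\chi(x_1)$. For $v\in\{w,w+1\}$, put
\[
s_v=\sum_j\frac1{v-x_j},\qquad q_v=\sum_j\frac1{(v-x_j)^2},\qquad A_v=s_v-\frac{V'(v)}\beta .
\]
We integrate by parts under $\mu_N$ with the vector field $(\chi/(v-x_j))_{j\le N}$. There is no boundary term, since the density vanishes on $\partial\Delta_N$. Using
\[
\sum_{j\ne l}\frac1{(v-x_j)(x_j-x_l)}=\frac{s_v^2-q_v}2,\qquad\sum_j\frac{V'(x_j)}{v-x_j}=V'(v)s_v-N^{2/3},
\]
we obtain
\begin{align*}
\int\chi\Big(\frac\beta2A_v^2+\Big(1-\frac\beta2\Big)q_v\Big)d\mu_N
={}&\Big(\frac{V'(v)^2}{2\beta}-N^{2/3}\Big)\int\chi\,d\mu_N\\
&-\int\frac{\chi'(x_1)}{v-x_1}\,d\mu_N .
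\end{align*}
The right side is at most $C$, because
\[
\frac{V'(v)^2}{2\beta}-N^{2/3}=\sqrt{\frac2\beta}\,v+\frac{N^{-2/3}v^2}{2\beta}.
\]
On the support of $\chi$ we have $w-x_j\ge1$ for all $j$, and therefore
\begin{equation}\label{qA}
q_{w+1}\le q_w\le2(s_w-s_{w+1})\le2(|A_w|+|A_{w+1}|).
\end{equation}
Adding the estimates for the two values of $v$ gives
\[
\int\chi\,(A_w^2+A_{w+1}^2)\,d\mu_N\le C+4\int\chi\,(|A_w|+|A_{w+1}|)\,d\mu_N .
\]
These integrals are finite for fixed $N$. Hence $\int\chi(A_w^2+A_{w+1}^2)\,d\mu_N\le C$.

Next, we write
\[
F_i=\frac\beta2A_w+\frac{V'(w)-V'(x_i)}2-\frac\beta2\sum_{j\in I}\frac1{w-x_j}+\frac\beta2\sum_{j\notin I}\frac{w-x_i}{(x_i-x_j)(w-x_j)} .
\]
On $O$ we have $\chi=1$ and $0<w-x_i<2w$, and $w-x_j\le(1+2w/\eta)|x_i-x_j|$ for $j\notin I$. Thus $|F_i|\le C(1+|A_w|+q_w)$ on $O$, and \eqref{qA} concludes the proof.
\end{proof}

\subsection{Comparison with finite Dyson systems}

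\begin{pro}\label{verify}
Every solution of \eqref{dbm} satisfies Assumption \ref{loc}, and so does $x^\infty$.
\end{pro}

\begin{proof}
\emph{Condition (ii) for $x^\infty$.} Fix $I$, $s<t$ and $O=O(I,w,\eta)$. Let $\tau$ be the first time $u\ge s$ at which $x^N(u)\notin O$. For fixed $N$, the $F_i$ are bounded on $O$. By Girsanov's theorem, there is a probability $\widetilde\P$, equivalent to $\P$ and equal to it up to time $s$, under which the processes
\[
\widetilde B_i(u)=B_i(u)-B_i(s)+\int_s^{u\wedge\tau}F_i(x^N(v))\,dv,\qquad i\in I,\quad s\le u\le t,
\]
form a Brownian motion independent of the past. The relative entropy of $\P$ with respect to $\widetilde\P$ is
\[
\frac12\,\E\int_s^{t\wedge\tau}\sum_{i\in I}F_i(x^N(v))^2\,dv .
\]
By stationarity and Lemma \ref{drift}, it is bounded by a constant $C$ independent of $N$.

Let $z^N$ be the solution of \eqref{dbm} with $n=|I|$, driven by $\widetilde B$ and started at time $s$ from $x^N_I(s)$. By pathwise uniqueness, $z^N=x^N_I$ up to time $\tau\wedge t$. Let $g\ge0$ be a bounded continuous function of finitely many lines on $[0,s]$ and of a path in $\Delta_{|I|}$ on $[s,t]$. The entropy inequality gives
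\[
\E\big[g(x^N|_{[0,s]},x^N_I|_{[s,t]});\ x^N\in O\text{ on }[s,t]\big]\le C+\log\widetilde\E\big[e^{g(x^N|_{[0,s]},z^N)}\big].
\]
Let $N\to\infty$. The event on the left is open. On the right, the conditional law of $z^N$ under $\widetilde\P$ depends continuously on its starting point. We obtain
\[
\E\big[g(x^\infty|_{[0,s]},x^\infty_I|_{[s,t]});\ x^\infty\in O\text{ on }[s,t]\big]\le C+\log\int e^g\,d\mu ,
\]
where $\mu$ is the reference law of Assumption \ref{loc}(ii).

By bounded approximation in measure, this inequality extends to all bounded Borel $g\ge0$. Take $g=M\I_A$ with $\mu(A)=0$, and let $M\to\infty$. This shows that $A$ has probability zero on the event that $x^\infty$ stays in $O$. As $w$ and $1/\eta$ run over the positive integers, these events cover $E(I,s,t)$.

\emph{Condition (i) for $x^\infty$.} Write \eqref{edge} for $x^N$ and for its time reversal on $[0,T]$, and subtract the two equations. The drifts cancel, and
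\[
2\big(x^N_j(u)-x^N_j(0)\big)=B_j(u)-B_j(0)-\widehat B_j(T)+\widehat B_j(T-u),\qquad0\le u\le T,
\]
where $\widehat B_j$ is a Brownian motion. Hence the variables $\sup_{u\le T}|x^N_j(u)-x^N_j(0)|$ are tight uniformly in $j$ and $N$, and the same holds for $N=\infty$. Since $x^\infty_j(0)\to-\infty$, the non-increasing sequence $\sup_{u\le T}x^\infty_j(u)$ tends to $-\infty$ in probability, hence almost surely. This gives (i).

\emph{Finite systems.} For a solution of \eqref{dbm}, condition (i) is trivial. Condition (ii) follows directly from the same change of measure, with $V=0$, since $\P$ and $\widetilde\P$ are equivalent.
\end{proof}

To use Theorem \ref{main2}(c), we need to know that collisions do occur in the limit. The comparison argument is the usual one for finite systems.

\begin{lem}\label{collide}
Let $\beta<1$, and let $x$ be $x^\infty$ or a solution of \eqref{dbm}. For any two consecutive lines, the probability that they meet in $[s,t]$ is positive for all $0\le s<t$, and it tends to $1$ as $t\to\infty$.
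\end{lem}

\begin{proof}
Under \eqref{edge}, the gap $g=x^N_k-x^N_{k+1}$ has martingale part $B_k-B_{k+1}$ and drift
\[
\frac\beta g-\frac\beta2\sum_{j\ne k,k+1}\frac g{(x_k-x_j)(x_{k+1}-x_j)}-\frac12N^{-1/3}g\ \le\ \frac\beta g .
\]
Let $X$ solve the second equation of \eqref{two} with the same noise, starting from $g(s)$ at time $s$. The process $(g-X)^+$ is absolutely continuous with non-positive derivative, so $g\le X$. Put $p(y,u)=\P_y(X\text{ hits }0\text{ in }[0,u])$. Then
\[
\P\Big(\min_{[s,t]}g=0\Big)\ge\E\big[p(g(s),t-s)\big].
\]
The same argument applies to \eqref{dbm}. The event on the left is closed and $p(\cdot,u)$ is continuous, so the inequality passes to $x^\infty$. Finally $p(y,u)>0$ for $u>0$, and $p(y,u)\to1$ as $u\to\infty$.
\end{proof}

\subsection{The law of a single line}

\begin{theorem}\label{final}
Let $x$ be the normalised Airy$_\beta$ line ensemble $\sqrt{\beta/2}\,\cA^\beta$, or a Dyson Brownian motion with at least two particles and any starting point. Let $x_k$ be any of its lines.
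\begin{itemize}
\item[(a)] If $\beta\in\cB$, and in particular if $\beta\ge2/5$, then $x_k$ is locally Brownian.
\item[(b)] If $\beta\notin\cB$, and in particular if $\beta\le1/(8\pi)$, there is no interval $[s,t]$ with $0<s<t$ on which the law of the increments of $x_k$ is absolutely continuous with respect to $\W$. The absolutely continuous part of this law has mass exactly
\[
\P\big(C_k\cap(s,t)=\emptyset\big),
\]
which is less than $1$ and tends to $0$ as $t\to\infty$. The positive collision times of $x_k$ are a measurable function of $x_k$ alone.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{verify}, Theorem \ref{main2} applies, and the explicit ranges come from Theorem \ref{main1}. This gives (a). If $\beta\notin\cB$, parts (a) and (c) of Theorem \ref{main2} identify the Lebesgue decomposition of the law of the increments. Since $\beta<1$ in that case, Lemmas \ref{collide} and \ref{simple} give the assertions about the mass.
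\end{proof}

\begin{rem}
By stationarity, the statements about $\cA^\beta$ hold on every compact interval of $\mathbb R$. For $2/5\le\beta<1$, each of two consecutive Airy$_\beta$ lines is locally Brownian, while by Lemma \ref{collide} the pair is not.
\end{rem}

\end{document}
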